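\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]

\def \epsilon {\varepsilon}
\def \C {\mathbb C}
\def \cbar {\overline{\mathbb C}}
\def \D {{\mathrm D}}
\def \J {{\mathcal J}}
\def \F {{\mathcal F}}
\def \K {{\mathcal K}}
\def \Pm {\{P_m\}_{m=1}^\infty}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\title{Non-Autonomous Invariant Line Fields near Every Non-Hyperbolic Rational Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Comerford constructed a bounded sequence of quadratic polynomials whose iterated Julia sets have positive area and, apart from countably many points, support an invariant sequence of measurable line fields. We show that a rational map is the limit of a sequence with these properties if and only if it is not hyperbolic. For a polynomial it is enough to vary the constant term. We also show that, among all bounded polynomial sequences, those with invariant line fields have the same uniform closure as those with Julia sets of positive area. A recurrent sequence belongs to this closure precisely when it is not hyperbolic, and this fails without recurrence.
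\end{abstract}

\section{Introduction}

The no invariant line fields conjecture asserts that flexible Latt\`es maps are the only rational maps with an invariant line field on the Julia set \cite{MSS, McM}. Comerford \cite{Com} showed that its analogue for compositions of a bounded sequence of polynomials is false. His example is built around the parabolic map $z+z^2$, and he remarks that it can be placed arbitrarily close to this map. Non-autonomous Julia sets of positive area had been found earlier by Br\"uck \cite{Br} and by Jones, Benedicks, Jonsson and Yampolsky (see \cite{Com}). Recently Pathirana \cite{Pat} gave further quadratic examples with line fields, including Cantor Julia sets. These Julia sets contain $\infty$, so the sequences are not bounded.

Here we determine where such examples occur. We first give the definitions and state the results. Section 2 contains the proofs and ends with an example and some remarks.

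\subsection{Bounded Polynomial Sequences}

For a sequence $\Pm$ of rational maps write $Q_{m,n}=P_n\circ\cdots\circ P_{m+1}$ and $Q_n=Q_{0,n}$. The \emph{iterated Fatou set} $\F_m$ is the set of normality of $\{Q_{m,n}\}_{n\ge m}$, and the \emph{iterated Julia set} $\J_m$ is its complement in $\cbar$. We have $Q_{m,n}^{-1}(\J_n)=\J_m$, so if one $\J_m$ has positive area, they all do. A point $z$ at time $m$ and a point $z'$ at time $m'$ lie in the same \emph{grand orbit} if $Q_{m,n}(z)=Q_{m',n}(z')$ for some $n$.

A sequence of polynomials is \emph{bounded} if the degrees lie between $2$ and some $d$, the coefficients are bounded, and the leading coefficients are bounded away from $0$. The points at time $m$ with bounded orbit then form a compact set $\K_m$, and $\J_m=\partial\K_m$. An \emph{$\epsilon$-perturbation} of the sequence keeps the degrees and changes each coefficient by at most $\epsilon$. This defines the \emph{uniform topology}.

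A bounded sequence is \emph{hyperbolic} if there are $C>0$ and $\lambda>1$ with $|Q_{m,n}'|\ge C\lambda^{n-m}$ on $\J_m$ for all $m\le n$. Hyperbolicity is an open condition, and it holds if and only if the distance from the critical values of $Q_n$ to $\J_n$ has a positive lower bound independent of $n$ (\cite{ComH}; see also Theorems 2.1 and 2.3 of \cite{CW}).

We call a bounded sequence \emph{recurrent} if, for all $N$ and $\epsilon>0$, the set of $m$ for which $P_{m+1},\dots,P_{m+N}$ is an $\epsilon$-perturbation of $P_1,\dots,P_N$ has positive lower density. Periodic and almost periodic sequences are recurrent. By the ergodic theorem, so is almost every sample of a stationary process of bounded sequences.

\subsection{Invariant Line Fields}

\begin{definition}
An \emph{invariant sequence of line fields} on the Julia sets of $\Pm$ is a sequence of measurable Beltrami forms $\{\mu_m\}_{m=0}^\infty$ with $P_{m+1}^*\mu_{m+1}=\mu_m$, where $|\mu_m|=1$ on a subset of $\J_m$ of positive area (the \emph{support}) and $\mu_m=0$ elsewhere. It has \emph{full support} if each support omits at most countably many points of $\J_m$.
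\end{definition}

The main theorem of \cite{Com} says that some bounded quadratic sequence has such line fields with full support. Our first result obtains them near every non-hyperbolic map, with perturbations which tend to zero.

\begin{theorem}\label{A}
Let $f$ be a rational map of degree at least $2$.
\begin{enumerate}
\item If $f$ is not hyperbolic, every neighbourhood of the identity in the M\"obius group contains a sequence $A_m\to\mathrm{id}$ such that the Julia sets of $P_m=A_m\circ f$ have positive area and carry an invariant sequence of line fields with full support. If $f$ is a polynomial, we may take $P_m=f+a_m$ with $a_m\in\C$.
\item If $f$ is hyperbolic, every sequence in a sufficiently small neighbourhood of $f$ has Julia sets of area zero.
\end{enumerate}
\end{theorem}

For instance, there are examples $z^2+c_m$ with $c_m$ tending to any given point on the boundary of the Mandelbrot set. This includes $-2$ and $i$, where the limit map has no indifferent cycle and its filled Julia set has area zero.

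Our second result concerns arbitrary bounded sequences. It says that, up to perturbation, zero area is the only obstruction to line fields.

\begin{theorem}\label{B}
The following three classes of bounded polynomial sequences have the same closure in the uniform topology:
\begin{enumerate}
\item[(i)] those with an invariant sequence of line fields on their Julia sets;
\item[(ii)] those whose Julia sets have positive area;
\item[(iii)] those with a point $z\in\F_0\cap\C$ such that $\liminf_{n}\dist(Q_n(z),\J_n)=0$.
\end{enumerate}
\end{theorem}

Class (iii) plays the part of the parabolic maps in the classical theory.

\begin{theorem}\label{R}
A recurrent sequence lies in this closure if and only if it is not hyperbolic.
\end{theorem}

The plan of making a dense set of holes next to a set of positive area, while keeping all compositions injective on that set, is taken from \cite{Com}, which develops the idea of Jones et al. Approximation of univalent maps by compositions of quadratics appears in \cite{CS}. We produce copies of $z^\ell$ by a rescaling familiar from the universality of the Mandelbrot set \cite{McU}, and Lemma \ref{sweep} is in the spirit of Forn\ae ss and Sibony \cite{FS}. For standard facts on the iteration of one map we refer to \cite{McM, Mil}.

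\section{Proof of the Main Results}

The idea is to send a small Cantor set repeatedly past critical points. After rescaling, each passage looks like $\zeta^\ell$, and a tiny translation lets us choose where in this picture the set is placed. We first study this model, and then find it inside the given dynamics.

\subsection{Line Fields and the Model}

\begin{lemma}\label{field}
Let $E_i$ be finitely or countably many compact sets at times $m_i$ such that $Q_{m_i,n}$ is injective on $E_i$ for all $n\ge m_i$. Let $Z$ be the set of points of $\J_0$ whose grand orbit meets some $E_i$. If $Z$ has positive area, there is an invariant sequence of line fields on the Julia sets. If also $\J_0\setminus Z$ has area zero, it can be chosen with full support.
\end{lemma}

\begin{proof}
Discard the grand orbits of critical points, which form a countable set. On each remaining grand orbit, a tangent line at one point extends uniquely to an invariant family of lines, by the chain rule.

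If a grand orbit in the Julia sets meets some $E_i$, take the least such $i$. By injectivity it meets $E_i$ in just one point, and we choose the horizontal line there. The resulting fields are Borel, since they are given on countably many Borel pieces by pushing forward from $E_i$ under $Q_{m_i,n}$ and pulling back under $Q_{m,n}$. If the other grand orbits in the Julia sets form a null set, we choose an invariant family arbitrarily on each of them. This does not affect Lebesgue measurability.
\end{proof}

Fix $d\ge2$. A \emph{model map} is a holomorphic function $g$ on $\D(0,20)$ with $|g(\zeta)-\zeta^\ell|\le\gamma$ for some $2\le\ell\le d$, where $\gamma$ will be fixed shortly. Given model maps $g_k$ and \emph{centres} $b_k$ with $\frac18\le|b_k|\le2$, we iterate
\[ G_k=g_k-g_k(b_k)+b_{k+1}. \]
In the coordinates $h=\zeta-b_k$ these maps become
\[ T_k(h)=g_k(b_k+h)-g_k(b_k)=\lambda_kh\,(1+\nu_kh+O(h^2)). \]
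We fix $\gamma,\sigma\in(0,1)$, depending only on $d$, so small that $|\lambda_k|$ and $|\nu_k|$ lie between positive constants and the following hold.
\begin{enumerate}
\item[(M1)] We can choose $b_k$ so that $|\lambda_k|$ is either of $\frac12$ and $1$, and $\nu_k$ has any prescribed argument.
\item[(M2)] On $\D(0,\sigma)$ the map $T_k$ is injective and $|T_k(h)-\lambda_kh|\le\frac13|\lambda_kh|$.
\item[(M3)] If $0<|h|<10$ and $b_k=h/|h|$, then $|T_k(h)|\ge\frac32|h|$.
\end{enumerate}
For (M1), the map $b_k\mapsto|\lambda_k|e^{-i\arg\nu_k}$ is uniformly close to $b\mapsto\ell|b|^{\ell-2}b$. The latter has modulus at most $\frac14$ on $|b|=\frac18$ and at least $4$ on $|b|=2$, so winding numbers give the claim. Properties (M2) and (M3) follow from Cauchy estimates and $(1+|h|)^\ell-1\ge2|h|$.

A step with $|\lambda_k|=\frac12$ is called \emph{contracting}. It satisfies $|T_k(h)|\le\frac23|h|$ on $\D(0,\sigma)$.

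Our model maps will be defined on larger discs too. If $|\zeta|\ge8$ and $|g_k(\zeta)|\ge\frac12|\zeta|^\ell$, then whatever the centres,
\begin{equation}\label{escape}
|G_k(\zeta)|\ge\tfrac12|\zeta|^\ell-2^\ell-3\ge4\,(|\zeta|/4)^\ell.
\end{equation}

The next lemma makes one hole. Note that no part of $E$ has to be given up.

\begin{lemma}\label{hole}
Let $E\subset\D(0,\sigma)$ be compact and totally disconnected with $0\in E$, and let $w\in\D(0,\sigma)\setminus E$. For any sequence of model maps, we can choose finitely many centres so that the successive images of $E$ under $T_0,T_1,\dots$ all lie in $\D(0,\sigma)$, while the last image of $w$ has modulus at least $10$. The first step may be any contracting step.
\end{lemma}

\begin{proof}
Write $h_j$ for the $j$th image of $h$, and put $\Lambda_j=\lambda_0\cdots\lambda_{j-1}$ and $\xi_j(h)=\Lambda_j/h_j$. While $|h_j|<\sigma$ we have
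\begin{equation}\label{euler}
\xi_{j+1}=\xi_j-\nu_j\Lambda_j+O(|\Lambda_jh_j|).
\end{equation}
Consider first an infinite sequence of contracting steps. By (\ref{euler}), $\xi_j-1/h$ converges uniformly on $\D(0,\sigma)$. By Hurwitz's theorem the limit $\xi$ of the $\xi_j$ is univalent, omits $0$, and has its pole at $0$. The set $\xi(E)\subset\cbar$ is compact and totally disconnected, so its complement is connected. Join $0$ to $\xi(w)$ by a simple polygonal arc in this complement, and let $a>0$ be its distance from $\xi(E\setminus\{0\})$. Given $\kappa>0$, shorten the arc to an arc $\Gamma$ from $0$ to a point $t$ with $0<|t-\xi(w)|<\kappa a/4$.

Now perform only $n$ of the contracting steps, where $n$ is large, and put $s=2^{-n}$. Continue with steps for which $|\lambda_j|=1$. The increments $\nu_j\Lambda_j$ have length comparable to $s$, and by (M1) we may choose their directions. Hence we can make their partial sums follow $\Gamma$ to within $O(s)$ and arrive within $O(s)$ of $t$ after $O(1/s)$ steps.

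The set $\xi(E\cup\{w\})$ is at a positive distance from $\Gamma$. It follows inductively from (\ref{euler}) that on $E\cup\{w\}$ the $|\xi_j|$ stay bounded below, $|h_j|=s/|\xi_j|=O(s)$, and the errors add up to $O(s)$. For large $n$ we therefore finish with $|\xi_j|\ge a/2$ on $E$ and $|\xi_j(w)|\le\kappa a/2$. Writing $e_j=\max_{h\in E}|h_j|$, we have reached
\[ e_j\le\kappa|w_j|,\qquad 0<|w_j|<\sigma. \]

From now on take $b_j=w_j/|w_j|$ until $|w_j|\ge10$. By (M3) the moduli $|w_j|<10$ which occur have sum at most $30$. There is a constant $C=C(d)$ with $|w_{j+1}|\ge|\lambda_jw_j|e^{-C|w_j|}$, and with $e_{j+1}\le|\lambda_j|e_je^{Ce_j}$ while $e_j<\sigma$. Also $|w_j|\le11^d+2$ throughout. If $\kappa$ is small, induction gives $e_j\le\kappa e^{60C}|w_j|<\min(\sigma,|w_j|)$ up to and including the last step.
\end{proof}

\subsection{Perturbations of a Single Map}

Let $f$ be a non-hyperbolic rational map of degree $d$. There is a critical point $c$ such that the closure of $\{f^j(c):j\ge1\}$ contains a point $v$ of the Julia set of $f$. Such a $c$ is not periodic. Replacing it finitely many times by a critical point which lands on it, we may assume that $c$ is not a critical value of any iterate.

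Choose a repelling periodic point $p$ and $q\ge2$ with $f^q(p)=p$, and put $\omega=(f^q)'(p)$. If $f$ is not a polynomial, we conjugate it so that $\infty$ is not fixed and is outside the grand orbits of $c$, $p$ and $v$. In all cases we shall only use the maps $f+a$.

Let $U$ be a union of small open discs about all the attracting periodic points, with $f(\overline U)\subset U$ and $p\notin\overline U$. It may be empty, and it contains $\infty$ if $f$ is a polynomial. Our constants $a$ will be so small that $f+a$ preserves $U$. By Montel's theorem, $U$ then lies in every iterated Fatou set. An \emph{$\epsilon$-word} is a finite composition of maps $f+a$ with $|a|<\epsilon$.

\medskip
\noindent{\bf Construction of the model.}
Let $\psi:\C\to\cbar$ be the Poincar\'e function, with $\psi(0)=p$, $\psi'(0)=1$ and $\psi(\omega\xi)=f^q(\psi(\xi))$. Since $c$ is not exceptional, $\psi(\xi_0)=c$ for some $\xi_0$, and $\psi'(\xi_0)\ne0$ by the choice of $c$. Put $p_N=\psi(\omega^{-N}\xi_0)$. Then $p_N\to p$, $f^{qN}(p_N)=c$, and
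\[ \Psi_N(\xi):=f^{qN}(p_N+\omega^{-N}\xi)\longrightarrow\psi(\xi_0+\xi) \]
locally uniformly.

Given $\epsilon>0$, follow the orbit of $c$ until it is close to $v$, jump to a nearby iterated preimage of $p$, and continue to $p$. Moving the intermediate points slightly, we may assume none of them is critical. This gives an $\frac\epsilon2$-word $W_0$ with
\[ W_0(c+h)=p+\alpha h^\ell(1+O(h)),\qquad\alpha\ne0, \]
where $\ell$ is the local degree of $f$ at $c$. Define
\[ F=f^{qN}\circ(W_0+p_N-p),\qquad g(\zeta)=\frac{F(c+\rho\zeta)-c}{\rho}, \]
where $\rho^{1-\ell}=\Psi_N'(0)\,\omega^N\alpha$. As $N\to\infty$ we have $\rho\to0$. Since $F(z)=\Psi_N(\omega^N(W_0(z)-p))$, there is $\eta>0$ such that
\[ g(\zeta)=\zeta^\ell\bigl(1+O(|\rho\zeta^\ell|)+o(1)\bigr)\quad\text{uniformly for }|\rho\zeta^\ell|\le\eta. \]
Here $\eta$ and the implied constant depend only on $\psi$ and $\xi_0$, and \emph{not on $\epsilon$}. We take $\eta$ so small that the last factor has modulus at least $\frac12$ for large $N$.

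Fix $N$ so large that $|\rho|<\epsilon$, that $g$ is a model map, and that for all centres the maps $G_k$ are $\epsilon$-words in the coordinate $z=c+\rho\zeta$. For large $N$ we also have the following property.
\begin{enumerate}
\item[(S)] If a connected set contains a point whose orbit under the $G_k$ stays in $|\zeta|\le3$, and also a point with $|\zeta|\ge8$, then one of its images has diameter at least $\eta/4$ in the coordinate $z$.
\end{enumerate}
Indeed, by (\ref{escape}) the images cannot all lie inside the circle $|\rho\zeta^\ell|=\eta$, so one of them meets it. The next image has diameter at least $\eta/2-O(|\rho|)$.

Choose a contracting centre $b$, and put $\beta=c+\rho b$ and $\Delta=\D(\beta,\sigma|\rho|)$. Let $G$ be the $\epsilon$-word obtained by taking $b_k=b_{k+1}=b$. It fixes $\beta$, is injective on $\Delta$, and contracts $\Delta$ towards $\beta$. The following lemma will give us full support.

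\begin{lemma}\label{sweep}
For every finite Borel measure $\mathfrak m$ on $\cbar$ and every $\kappa>0$, there is an $\epsilon$-word $W$ which fixes $\beta$, maps $\Delta$ injectively into itself, and satisfies $\mathfrak m(\cbar\setminus W^{-1}(U\cup\Delta))<\kappa$.
\end{lemma}

\begin{proof}
We first show that each $z\in\cbar$ is sent into $U\cup\Delta$ by some $\epsilon$-word which fixes $\beta$ with non-zero derivative. As $N$ is large,
\[ W_1=W_0+p-W_0(\beta),\qquad W_2=(f^{qN}+\beta-c)\circ(f^q+p_N-p) \]
are $\epsilon$-words. They send $\beta$ to $p$ and $p$ to $\beta$ respectively, with non-zero derivatives. Let $p'=f^{q-1}(p)$. For $t$ in a small disc about $0$, the $\epsilon$-words
\[ V_t(y)=f(f^{q-1}(y)+t)+p-f(p'+t) \]
fix $p$ with non-zero derivative. Let $\Omega$ consist of $W_1(z)$ and its images under all compositions of the $V_t$. If $\Omega$ meets $U$, or if $p\in\overline\Omega$, then $W_2\circ V\circ W_1$ has the required properties for one such composition $V$.

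Suppose neither holds. Let $y\in\overline\Omega$ and $y'=f^{q-1}(y)$. Then $y'\ne p'$, since $f^q(y)\in\overline\Omega$. We claim that $t\mapsto V_t(y)$ is not constant. If $y'$ is finite, constancy would make $f'$ periodic and hence constant. If $y'=\infty$, then $f$ is not a polynomial, because $\overline\Omega$ misses $U$. So $f(\infty)$ is finite and the claim is clear.

Approximating $y$ by points of $\Omega$ and using Hurwitz's theorem, we find that $f^q(y)=V_0(y)$ is interior to $\Omega$. Thus $f^q$ maps $\overline\Omega$ onto a compact subset of the interior of $\Omega$, which is a hyperbolic open set. This compact set meets only finitely many components, so by the Schwarz--Pick lemma every $f^q$-orbit in $\Omega$ tends to an attracting cycle. It therefore enters $U$, a contradiction.

By compactness, finitely many of the words just found, say $k$ of them, suffice for all $z$. Precompose each with the same high iterate of $G$. They still suffice for all $z$, and now each maps $\Delta$ injectively into itself and so preserves $U\cup\Delta$. For any finite measure, one of them sends at least the fraction $1/k$ of the mass outside $U\cup\Delta$ into this set. Push the measure forward by that word and repeat.
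\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\epsilon_i$ decrease to $0$, with $\epsilon_1$ small, and let $\rho_i$, $\beta_i$, $\Delta_i$ belong to the model constructed for $\epsilon_i$. At time $m_1=0$ choose a Cantor set $E_1\subset\Delta_1$ of positive area containing $\beta_1$. Choose open discs $B_1,B_2,\dots$ meeting $E_1$ such that every neighbourhood of a point of $E_1$ contains one of them.

\medskip
\noindent{\bf Induction hypothesis: stage $i$.} The maps up to time $m_i$ have been chosen, together with a compact totally disconnected set $E_i\subset\Delta_i$ containing $\beta_i$ and $Q_{m_i}(E_1)$.

\medskip
\noindent{\bf Induction step.} The open set $Q_{m_i}(B_i)$ meets $E_i$, so it contains a point $w\in\Delta_i\setminus E_i$. Apply Lemma \ref{hole} to $E_i$ and $w$ in the $i$th model. This takes $w$ to $|\zeta|\ge8$. Then iterate the contracting word $G$ of that model. By (S), at some time the image of $B_i$ has diameter at least $\eta/4$ and contains a point close to $c$. Continue until the image of $E_i$ lies in $\D(\beta_i,\sigma|\rho_{i+1}|)$, and add $\beta_{i+1}-\beta_i$ to the last map. The image of $E_i$ now lies in $\Delta_{i+1}$.

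Next apply Lemma \ref{sweep} in the $(i+1)$st model, with $\kappa=2^{-i-1}$, to the push-forward of spherical area from time $0$. Let $m_{i+1}$ be the time reached. The push-forward of area at this time is absolutely continuous, so $\Delta_{i+1}$ contains a Cantor set carrying all but $2^{-i-1}$ of the mass of $\Delta_{i+1}$. Let $E_{i+1}$ be the union of this Cantor set and the image of $E_i$. It is compact and totally disconnected, and
\begin{equation}\label{mass}
\area\bigl(\cbar\setminus Q_{m_{i+1}}^{-1}(U\cup E_{i+1})\bigr)<2^{-i}.
\end{equation}
By (M2) and Lemma \ref{sweep}, $Q_{m_i,m_{i+1}}$ maps $E_i$ injectively into $E_{i+1}$. This completes the induction.

\medskip
The maps of stage $i$ have the form $f+a_m$ with $|a_m|\le5\epsilon_i$. Every neighbourhood of a point of $E_1$ has an image whose spherical diameter exceeds a fixed positive number. Hence $E_1\subset\J_0$, and the Julia sets have positive area. By (\ref{mass}), almost every point of $\J_0$ is mapped into some $E_i$. Lemma \ref{field} now gives part 1.

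Part 2 is the usual expansion argument. If $f$ is hyperbolic, some iterate expands the spherical metric by more than $2$ on the closed $2r$-neighbourhood of its Julia set, for some $r>0$. This Julia set is nowhere dense. So it has an open neighbourhood $V$, inside its $r$-neighbourhood, such that every disc of radius $r/2$ contains a disc of a fixed radius missing $V$. Some iterate of $f$ sends $\cbar\setminus V$ into $U$.

Both properties of the iterates persist for sequences close to $f$, so $\J_n\subset V$ for all $n$. If $r$ is small and $z\in\J_0$, the disc of radius $r$ about $Q_n(z)$ thus pulls back univalently to neighbourhoods which shrink to $z$, for an infinite sequence of $n$. By Koebe's theorem $z$ is not a density point of $\J_0$. Hence $\J_0$ has area zero.
\end{proof}

\subsection{Perturbations of an Arbitrary Sequence}

From now on all sequences are small perturbations of a given bounded polynomial sequence. Choose $R\ge1$ such that all their members satisfy $|P(z)|\ge2|z|$ for $|z|\ge R$. The constants in the notation $O(\epsilon)$ depend only on the degree and coefficient bounds. Fix a small $\epsilon>0$, put $A=5R^2/\epsilon^2$, and fix an integer $L$ with
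\begin{equation}\label{L}
\tfrac12e^{\epsilon L}\ge A,\qquad 2^{L/2}\epsilon/R\ge A.
\end{equation}

We can no longer return to a critical point whenever we like, so we must keep account of the size of a disc carried along an orbit.

\begin{definition}
A bounded orbit $x_n=Q_n(x_0)$ is \emph{regular}, with constant $\delta>0$, if for all $n$
\[ P_{n+1}(x_n+h)=x_{n+1}+\alpha_nh^{\ell_n}+O(h^{\ell_n+1}),\qquad|\alpha_n|\ge\delta. \]
We call $n$ a \emph{critical time} if $\ell_n\ge2$, and we put $D_n=\ell_0\cdots\ell_{n-1}$. A \emph{depth sequence} is a real solution of
\[ u_{n+1}=\ell_nu_n-\log|\alpha_n|. \]
We call $m$ an \emph{exit time} if $|Q_{m,m+L}'(x_m)|\ge\frac12e^{-\epsilon L}$. A regular orbit is \emph{admissible} if it has a non-negative depth sequence and infinitely many exit times.
\end{definition}

One should think of $e^{-u_n}$ as the radius of the disc. To \emph{dilate} step $n$ by $t$ is to replace $P_{n+1}$ by $x_{n+1}+t(P_{n+1}-x_{n+1})$. This keeps the orbit and multiplies $\alpha_n$ by $t$.

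The proof of Theorem \ref{B} consists of three lemmas. The first finds an admissible orbit, the second adjusts its depth, and the third finds the model along it.

\begin{lemma}\label{orbit}
Every sequence in class (ii) or (iii) has an $O(\epsilon)$-perturbation with an admissible orbit.
\end{lemma}

\begin{proof}
Let $0<\delta<\epsilon$ be small in terms of $L$. There is a compact $X\subset\K_0$ of positive area such that $X_n=Q_n(X)$ lies within $\delta$ of $\J_n$ for infinitely many $n$. In case (ii) take $X=\J_0$. In case (iii) take a small disc about the given point and use equicontinuity. In Steps 1--4 all constants, including those implied by $\lesssim$ and $\gtrsim$, depend only on $\epsilon$, $\delta$ and the bounds.

\medskip
\noindent{\bf Step 1: expansion gives holes.} For $z\in\K_m$ write $z_j=Q_{m,j}(z)$ and $\Lambda_j=|Q_{m,j}'(z)|$. Let $n(z)\le\infty$ be the first $n\ge m$ with $|P_{n+1}'(z_n)|<\delta$. Summing the logarithmic distortion of the individual steps, we find by induction a constant $c_0>0$ such that, for finite $n\le n(z)$,
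\begin{equation}\label{dist}
r\sum_{j=m}^n\Lambda_j\le c_0\quad\Longrightarrow\quad\left|\frac{Q_{m,n}'}{Q_{m,n}'(z)}-1\right|\le\frac12\ \text{ on }\D(z,r).
\end{equation}
In this case $Q_{m,n}$ is injective on $\D(z,r)$.

Call $j\le n(z)$ a \emph{record} if $\Lambda_i\le e^{-\epsilon(j-i)}\Lambda_j$ for $m\le i\le j$. For a record, $F(\zeta)=Q_{m,j}(z+\zeta/\Lambda_j)$ is bounded by a constant on $|\zeta|\le4R$. Indeed $\Lambda_j\ge1$, and (\ref{dist}) with $r=4R/\Lambda_j$ covers all but a bounded number of the final steps. Since $|F'(0)|=1$, we have $|F|\ge2R$ somewhere on $|\zeta|=2R$, and so $|F|>R$ on a disc of a fixed radius $c_1$ about that point. Thus
\begin{equation}\label{porous}
\D(z,3R/\Lambda_j)\setminus\K_m\ \text{ contains a disc of radius }c_1/\Lambda_j.
\end{equation}

\medskip
\noindent{\bf Step 2: holes give a gain in density.} Let $S$ be a half-open square at time $m$, of side $s\le1$, in which $X_m$ has density $\theta=\area(X_m\cap S)/s^2>0$. Call a dyadic subsquare of side $s'$ \emph{porous} if it contains a point $z\in\K_m$ such that $\D(z,6Rs')\setminus\K_m$ contains a disc of radius $c_1s'$.

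On the concentric disc of half this radius, the distance to $\K_m$ is comparable to $s'$. These smaller discs therefore have bounded overlap. So the porous squares inside any dyadic square have total area at most $C$ times its area. The points lying in more than $2C$ of them fill at most half of it. Iterating, as in the John--Nirenberg inequality, shows that the set of points lying in at least $k$ porous squares has area at most $s^2$ times a quantity exponentially small in $k$.

For $z\in X_m\cap S$ put
\[ T(z)=\sup_{m\le j\le n(z)}\log^+\bigl(se^{-\epsilon(j-m)}\Lambda_j\bigr). \]
If $n=n(z)$ is finite, let $S(z)$ be the largest dyadic square containing $z$ of side at most $c_2se^{-T(z)-\epsilon(n-m)}$, where $c_2$ is a small constant. Otherwise put $S(z)=\{z\}$.

The quantity $\log(se^{-\epsilon(j-m)}\Lambda_j)$ starts at $\log s\le0$, and its increments are bounded above. Taking the first times at which it passes suitably spaced levels, we get at least $T(z)/C-C$ records with $\Lambda_j\ge1/s$, along which $\Lambda_j$ more than doubles each time. By (\ref{porous}) they give distinct porous squares containing $S(z)$. Hence $T<\infty$ almost everywhere, and there is a constant $\tau\ge1$ such that the sets $Z_k=\{z:k\le T(z)<k+1\}$ satisfy
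\[ \area\Bigl(\bigcup_{z\in Z_k}S(z)\Bigr)\lesssim e^{-2k/\tau}s^2. \]
Since the areas of the $Z_k$ add up to $\theta s^2$, we can choose $k$ with $\area(Z_k)\gtrsim e^{-k/\tau}\theta s^2$. Then $e^k\theta^\tau\lesssim1$.

Define the \emph{weight} of a square by $\Phi(S)=s\theta^\tau$. For every $z\in Z_k$ we obtain
\begin{equation}\label{w1}
e^{-\epsilon(j-m)}\Lambda_j\Phi(S)\lesssim1,\qquad m\le j\le n(z).
\end{equation}
If some $z\in Z_k$ has $n(z)=\infty$, select that point. Otherwise the maximal squares among the $S(z)$, $z\in Z_k$, are disjoint and cover $Z_k$. In one of them, $S'=S(z)$, the set $X_m$ has density $\theta'\gtrsim e^{k/\tau}\theta$. Select this $z$ and put $n=n(z)$. Then
\begin{equation}\label{w2}
\Phi(S')\gtrsim e^{-\epsilon(n-m)}\Phi(S).
\end{equation}

\medskip
\noindent{\bf Step 3: the step at time $n$.} Suppose $n$ is finite. Let $s'$ be the side of $S'$, and put $r=3\Lambda_ns'\le3c_2$. For small $c_2$, (\ref{dist}) applies on $\D(z,2s')$ and gives $\area(X_n\cap\D(z_n,r))\ge\theta'r^2/36$.

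Write $P=P_{n+1}$ and $P(z_n+h)=\sum a_ih^i$. Let $\ell$ be the least positive index with $|a_\ell|\ge\delta$, so that $\ell\ge2$. Then $P'$ has at most $\ell-1$ zeros in $\D(z_n,2r)$. Otherwise factoring $P'$ would give $a_\ell=O(r)$, which is impossible for small $c_2$. Let $Y$ be the supremum of $|P'|$ on $\D(z_n,r)$. By Cauchy's estimate, $Y\ge\delta r^{\ell-1}$.

Remove discs about these zeros whose radius is a small multiple of $r\sqrt{\theta'}$. At least half of $X_n\cap\D(z_n,r)$ remains, and there $|P'|\gtrsim(\theta')^{(\ell-1)/2}Y$. The image of this part has area $\gtrsim(\theta')^\ell r^2Y^2$ and lies in the square $S^+$ of side $3rY$ centred at $z_{n+1}$. This side is at most $\delta$ if $c_2$ is small. Using (\ref{w2}),
\begin{equation}\label{w3}
\Phi(S^+)\gtrsim\bigl(r(\theta')^\tau\bigr)^\ell\gtrsim\bigl(e^{-\epsilon(n-m)}\Lambda_n\Phi(S)\bigr)^\ell.
\end{equation}

\medskip
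\noindent{\bf Step 4: the orbit.} Start at time $0$ with any square $S_0$ as in Step 2. Put $x_j=z_j$ for $m\le j\le n(z)$, where $z$ is the selected point. If $n=n(z)$ is finite, repeat with $S^+$ at time $n+1$, and so on. We obtain $x_j\in X_j$ with $|x_{j+1}-P_{j+1}(x_j)|\le\delta$.

At each time $n=n(z)$, delete the Taylor terms of degrees $1,\dots,\ell-1$ at $x_n$, and adjust the constant term so that $x_n$ goes to $x_{n+1}$. Dilate every other step by $e^{-\epsilon}$. Now $\{x_j\}$ is a regular orbit of an $O(\epsilon)$-perturbation.

Put $r_0=c_3\Phi(S_0)$ and $r_{j+1}=|\alpha_j|r_j^{\ell_j}$. If $r_m\le c_3\Phi(S)$ at the start of one of the segments, then (\ref{w1}) gives $r_j\lesssim c_3$ along it, and (\ref{w3}) gives $r_{n+1}\lesssim c_3^2\Phi(S^+)$. For small $c_3$, induction shows that $r_j\le1$ for all $j$. So $-\log r_j$ is a non-negative depth sequence.

\medskip
\noindent{\bf Step 5: exit times.} Suppose that the original maps satisfy
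\[ \prod_{j=m}^{m+L-1}|P_{j+1}'(x_j)|\le\tfrac12\quad\text{for all large }m. \]
There is $r_*>0$, depending only on $L$ and the bounds, such that for small $\delta$ this forces $Q_{m,m+L}(\D(x_m,r_*))\subset\D(x_{m+L},r_*)$. Then $\D(x_m,r_*)\subset\F_m$ for all large $m$, which contradicts the choice of $X$ if $\delta<r_*$. Hence the product exceeds $\frac12$ for infinitely many $m$. If $\delta$ is small, no factor of such a product is below $\delta$. These $m$ are therefore exit times for the perturbed sequence.
\end{proof}

To adjust the depth we need to be able to leave an orbit and come back. A \emph{route} is a finite piece of an $O(\epsilon)$-perturbation, together with an orbit segment in $\overline\D(0,R)$ along which $|\alpha_n|\ge\epsilon$. Any pseudo-orbit in this disc with errors $O(\epsilon)$ becomes a route without critical times if we adjust the constant terms and raise to $\epsilon$ the modulus of any smaller derivative along it. At a critical point we may instead create a critical time, by deleting the non-constant Taylor terms before the first one with coefficient of modulus at least $\epsilon$. We make three observations.

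\begin{enumerate}
\item[(a)] \emph{If $|Q_{m,m+L}(y)|\le R$ and $|Q_{m,m+L}'(y)|\ge A$, there is a route without critical times from $y$ to any $w\in\overline\D(0,R)$ at time $m+L$.} Indeed, $Q_{m,m+L}(\D(y,\epsilon))$ meets $\D(w,\epsilon)$. If not, Cauchy's estimate for $1/(Q_{m,m+L}-w)$ would bound the derivative by $4R^2/\epsilon^2$. The same conclusion holds for $y=x_m$ at an exit time, by (\ref{L}), after dilating $L$ steps by $e^{2\epsilon}$.

\item[(b)] \emph{There is an infinite route $\{y_n\}$ without critical times whose derivative over each block $[iL,(i+1)L]$ is at least $A$ in modulus, and such that (a) applies to each $y_{iL}$.} The preimage of $\D(w,\epsilon)$ under a block lies in $\D(0,R)$, and the block has degree at least $2^L$. By the area formula, the derivative has modulus at least $2^{L/2}\epsilon/R\ge A$ at some point of this preimage. Work backwards in this way from time $iL$, let $i\to\infty$, and take a limit of the resulting pseudo-orbits.

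\item[(c)] If $m$ is an exit time and $n\ge m+2L$ is a multiple of $L$, we can go from $x_m$ to $y_{m+L}$, follow $y$ to time $n-L$, and then go to any $w\in\overline\D(0,R)$ at time $n$. We call this a \emph{detour}. It has no critical times. Up to a bounded error, it changes the depth as $y$ does between times $m$ and $n$. So the final depth is at most $u_m+C$, tends to $-\infty$ as $n\to\infty$, and changes by at most $C$ when $n$ is replaced by $n+L$. The depth during the detour is at least the final depth minus $C$. Here $C$ does not depend on $m$, $n$ or $u_m$.
\end{enumerate}

\begin{lemma}\label{depth}
Suppose a sequence has an admissible orbit. Then there is $\delta>0$ such that, for every $H$, some $O(\epsilon)$-perturbation has a regular orbit with constant $\delta$, infinitely many critical times, and a depth sequence satisfying
\begin{equation}\label{deep}
u_n\ge H\ \text{ for all large }n,\qquad\liminf_{n\to\infty}u_n/D_n=0.
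\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be the admissible orbit. The constants below may depend on $x$ and $\epsilon$, but not on $H$. Let $t_n$ be the least depth at time $n$ which stays non-negative along $x$ from then on. It is finite, and
\[ t_n=\max\bigl(0,(t_{n+1}+\log|\alpha_n|)/\ell_n\bigr). \]
For any depth $u_n\ge t_n$, the \emph{margin} $u_n-t_n$ thus satisfies
\begin{equation}\label{margin}
u_{n+1}-t_{n+1}\ge\ell_n(u_n-t_n),\quad\text{with equality if }t_n>0.
\end{equation}

Suppose first that $t_n\to\infty$. Then $t_n$ agrees with a positive depth sequence from some time on. For any $a>0$, the sequence $t_n-aD_n$ obeys the same recursion, so by minimality it takes a negative value. Hence $\liminf t_n/D_n=0$. This forces $D_n\to\infty$, and $x$ itself has the required properties.

We may therefore assume that $t_n\le B$ infinitely often. Choose $C_0\ge1$ bounding all $|\log|\alpha_n||$, enlarge $B$ so that $B\ge(L+2)C_0$, and put $B'=B+(L+1)C_0$. Call an exit time $m$ \emph{good} if $t_m\le B'+C_0$. We claim:
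\begin{enumerate}
\item[(G)] If $t_n\ge B'$, there is a good time $m\ge n$ with $t_j>0$ for $n\le j\le m$.
\end{enumerate}
Take $m$ to be the last time with $t_m\ge B'$ before $t$ first falls to $B$ or below. As $t$ drops by at most $C_0$ in a step, we have $t_m\le B'+C_0$, and $B<t_j<B'$ for $m<j\le m+L$. A critical time $j\in[m,m+L)$ would give $t_{j+1}\ge2B-C_0\ge B'$, so there is none. Thus $\log|Q_{m,m+L}'(x_m)|=t_m-t_{m+L}>0$, which proves (G). Every exit time is either good or followed by a good time by (G), so there are infinitely many good times.

\medskip
\noindent{\bf Inserting critical times.} Suppose $x$ has only finitely many critical times, and let $m$ be a good time after them. Then $|Q_{m,n}'(x_m)|\le e^{t_m}\le C$ for all $n\ge m$. Dilate the steps from $m+3L$ to $n=m+L_1$ by $e^{-\epsilon}$. If the constant $L_1$ is large, their composition has derivative of modulus less than $\epsilon/R$ at $x_{m+3L}$. It must then have a critical value in $\D(x_n,\epsilon)$. Otherwise an inverse branch would map this disc into $\D(0,R)$ with derivative larger than $R/\epsilon$ at the centre.

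So there is a pseudo-orbit with errors $O(\epsilon)$ from a critical point at some time $m'\in[m+3L,n)$ to $x_n$. We reach this critical point by a detour to one of its preimages, at the last multiple of $L$ not exceeding $m'$. This gives a route of length $L_1$ from $x_m$ to $x_n$ with one critical time. If $u_m$ exceeds a suitable constant, the depth stays non-negative on the route. It ends at a value of at least $2u_m-C$, which is more than it would be along $x$.

Increase $u_0$ so that the depth along $x$ always exceeds this constant. Insert infinitely many such routes on disjoint intervals, leaving the $L$ steps after infinitely many other exit times untouched. We get an admissible orbit with infinitely many critical times, and we restart the proof with it.

\medskip
\noindent{\bf Reducing the depth.} Now $x$ has infinitely many critical times. We build a new orbit which follows $x$ except for detours starting at good times. From here on $u_n$ and $D_n$ refer to the new orbit, while $t_n$ still refers to $x$. We start with margin $H'=H+C$, where we may assume $H>0$, and we only allow detours which return to $x$ with margin at least $H'$. By (\ref{margin}) and (c), the depth is then always at least $H$.

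Suppose we are on $x$ at a good time $m$. If no detour is allowed, the failure of the shortest one gives $u_m\le H'+C$, and we stop. Otherwise take the longest allowed detour, ending at time $n$. The detour to $n+L$ is not allowed, and $t_{n+L}\le d^Lt_n+C$, so
\[ u_n\le H'+d^Lt_n+C. \]
If $t_n<B'$, then $u_n\le H'+C$, and we stop. If $t_n\ge B'$, follow $x$ to the good time $m'$ given by (G). The last display and $u_n\le u_m+C$ imply
\[ u_n-t_n\le(1-d^{-L})u_m+H'+C. \]
We have $D_n=D_m$, and equality holds in (\ref{margin}) between $n$ and $m'$. Therefore
\[ \frac{u_{m'}}{D_{m'}}\le(1-d^{-L})\frac{u_m}{D_m}+\frac{H'+C}{D_m}. \]
Repeat from $m'$. If the procedure began at time $m_0$, then after finitely many rounds we are on $x$ at a time $j$ with
\[ u_j/D_j\le2d^L(H'+C)/D_{m_0}. \]
Follow $x$ through another critical time to a good time, and begin the procedure again. Since $D_{m_0}\to\infty$ as we continue, (\ref{deep}) holds.
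\end{proof}

\begin{lemma}\label{model}
Suppose a sequence has a regular orbit with constant $\delta$, infinitely many critical times, and a depth sequence satisfying (\ref{deep}). If $H$ is large in terms of $\epsilon$, $\delta$ and the bounds, then the sequence has an $O(\epsilon)$-perturbation in class (i) and another in class (iii).
\end{lemma}

\begin{proof}
Let $n_0<n_1<\cdots$ be the critical times, beginning late enough that $u_n\ge H$ for $n\ge n_0$. On $I_k=\{n_k+1,\dots,n_{k+1}\}$ we have $D_n=D_{n_{k+1}}$. Let $n_k^*$ minimize $u_n$ on $I_k$, and put
\[ v_n=\epsilon\,\dist(n,\{n_k+1,\,n_k^*,\,n_{k+1}\}),\qquad n\in I_k. \]
Dilate each non-critical step $n>n_0$ by $e^{v_n-v_{n+1}}$, so that $u_n+v_n$ becomes a depth sequence. Using the new coefficients, choose $\rho_n\in\C$ with $\rho_{n+1}=\alpha_n\rho_n^{\ell_n}$ and $|\rho_n|=e^{-u_n-v_n}$, where $v_{n_0}=0$. Then
\[ \sum_{n\in I_k}|\rho_n|\le\frac C\epsilon\,|\rho_{n_k^*}|. \]

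In the coordinates $\zeta=(z-x_n)/\rho_n$, step $n$ has the form $\zeta\mapsto\zeta^{\ell_n}(1+O(|\rho_n\zeta|))$. Write $\ell=\ell_{n_k}$ and
\[ N_k(\zeta)=\max\bigl(|\rho_{n_k}\zeta|,\ |\rho_{n_k^*}\zeta^\ell|\bigr). \]
Multiplying the error factors, we find $\eta>0$, independent of $H$ and $k$, with the following property. If $N_k(\zeta)\le\eta$ at time $n_k$, then at every time in $I_k$ the image of $\zeta$ is $\zeta^\ell(1+O(N_k(\zeta)))$, and the last factor has modulus between $\frac12$ and $2$.

On $\D(0,20)$ we have $N_k\le20^de^{-H}$. So for large $H$ the compositions $g_k$ from time $n_k$ to time $n_{k+1}$ are model maps. Any choice of centres is realized by adding constants of size $O(e^{-H})\le\epsilon$ to the polynomials $P_{n_{k+1}}$.

Property (S) holds here too. Take a connected set at time $n_k$ as in (S), and suppose that its image at time $n_j$ never meets the circle $N_j=\eta$. Then (\ref{escape}) applies at every step to the orbit $\zeta_j$ of its point with $|\zeta|\ge8$, and gives $|\zeta_j|\ge2^{D_{n_j}/D_{n_k}}$. Hence
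\[ \log N_j(\zeta_j)\ge\frac{\log2}{D_{n_k}}\,D_{n_{j+1}}-u_{n_j^*}. \]
The right side is unbounded above by (\ref{deep}), a contradiction. So some image meets its circle, and the diameter at time $n_j$ or $n_j^*$ is at least $\eta/2-O(e^{-H})\ge\eta/4$.

For (i), take a Cantor set $E\subset\D(0,\sigma)$ of positive area containing $0$, in the coordinate $h$ at time $n_0$. Choose discs $B_i$ meeting $E$ as in the proof of Theorem \ref{A}. For $i=1,2,\dots$ in turn, apply Lemma \ref{hole} to the current image of $E$, with $w$ in the current image of $B_i$. All compositions are injective on $E$ by (M2), and $E$ lies in the Julia set by (S). Lemma \ref{field} gives the line fields.

For (iii), choose the centres differently. For $j=1,2,\dots$ in turn, make a long run of contracting steps, and then use (M3) to carry the point $h=1/j$ to $|h|\ge10$. The number of steps of the second kind is bounded in terms of $j$. We can thus make the contracting runs so long that all images of $\D(0,\sigma)$ stay in $\D(0,\sigma)$. The centres then lie on a bounded orbit in the Fatou sets.

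At the end of the $j$th contracting run, let $r$ be the distance from this orbit to the Julia set. The disc of radius $r$ about the orbit has all its images in $\D(0,R)$. By (S), the closed concentric disc of radius $1/j$ has an image of diameter at least $\eta/4$. The Schwarz lemma gives $r\le16R/(\eta j)$, which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Class (i) is contained in class (ii). Since $\epsilon$ is arbitrary, Lemmas \ref{orbit}, \ref{depth} and \ref{model} show that classes (ii) and (iii) both lie in the closure of (i) and in the closure of (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{R}]
For a hyperbolic sequence and small $\epsilon,\delta$, every $z\in\J_0$ has $n(z)=\infty$ and infinitely many records. By (\ref{porous}), $\J_0$ has no density points and so has area zero. As hyperbolicity is open, hyperbolic sequences lie outside the closure.

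Now let $\Pm$ be recurrent and not hyperbolic. There are $n$ and a critical point $x_0$ of $Q_n$ such that $Q_n(x_0)$ is within $\epsilon$ of some $z\in\J_n$. For some $N>n$, the set $Q_{n,N}(\D(z,\epsilon))$ meets every disc $\D(w,\epsilon)$ with $|w|\le R$, since otherwise these maps would form a normal family. So there is a route of length $N$ from $x_0$ to any such $w$ which contains a critical time.

By recurrence, we can copy these routes at times $m_k$ with $m_k\le Ck$ and $m_{k+1}\ge m_k+N+4L$. Starting from $x_0$ at time $m_k$, go to $y_{m_k+N}$ and follow the route $y$ of (b). Use (a) to reach a preimage of $x_0$ at the last multiple of $L$ not exceeding $m_{k+1}$, and so return to $x_0$ at time $m_{k+1}$. Before time $m_1$, use a route along any backward orbit of $x_0$.

We obtain a regular orbit of an $O(\epsilon)$-perturbation. It contains infinitely many full blocks of $y$, and hence has infinitely many exit times. Its degrees $D_n$ grow exponentially, so the series in
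\begin{equation}\label{series}
\frac{u_n}{D_n}=u_0-\sum_{j<n}\frac{\log|\alpha_j|}{D_{j+1}}
\end{equation}
converges absolutely, and a large $u_0$ gives a non-negative depth sequence. The orbit is thus admissible, and Lemmas \ref{depth} and \ref{model} finish the proof.
\end{proof}

\subsection{Concluding Remarks}

Recurrence cannot be dropped from Theorem \ref{R}, and in the following family we can say exactly how often hyperbolicity must fail. Let $m_k$ be increasing integers whose gaps are at least $2$ and tend to infinity. Put $P_m=z^2-100$, except that $P_{m_k+1}=z^2+c_k$, where $c_k$ is a preimage of $0$ under the $(m_{k+1}-m_k-1)$st iterate of $z^2-100$. Then $|c_k|\le11$, and the critical point $0$ at time $m_k$ is sent to $0$ at time $m_{k+1}$. \emph{This sequence lies in the closure of Theorem \ref{B} if and only if $\sum_k2^{-k}m_k<\infty$.}

Indeed, the orbit through these critical points is regular and has infinitely many exit times. If the sum converges, it is admissible for every $\epsilon$ by (\ref{series}). Conversely, for every nearby sequence we have $\K_m\subset\D(0,12)$. At an ordinary time $|P_{m+1}'|\ge17$ on $\K_m$, so $\area(\K_m)\le\area(\K_{m+1})/100$. At the times $m_k$ we have $\area(\K_{m_k})\le C\area(\K_{m_k+1})^{1/2}$. Combining these inequalities gives
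\[ -\log\area(\K_{m_1})\ge\sum_k2^{-k}(m_{k+1}-m_k)-C', \]
so the area is zero if the sum diverges. In that case the critical points above lie in the Julia sets. For $m_k=2^k$, therefore, no tail of the sequence is hyperbolic, and yet no nearby sequence has invariant line fields on its Julia sets.

Finally, Theorems \ref{B} and \ref{R} give less than Theorem \ref{A} in two respects. The perturbations are uniformly small, but we do not show that they can tend to zero. The supports have positive area, but we do not show that they can be full. Our proof of full support uses the same words arbitrarily often in Lemma \ref{sweep}, and we leave open whether class (i) may be replaced by the class of sequences whose line fields have full support.

\begin{thebibliography}{99}

\bibitem{Br} R. Br\"uck, \textsl{Geometric properties of Julia sets of the composition of polynomials of the form $z^2+c_n$}, Pacific J. Math. {\bf 198} (2001), 347--372.

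\bibitem{ComH} M. Comerford, \textsl{Hyperbolic non-autonomous Julia sets}, Ergodic Theory Dynam. Systems {\bf 26} (2006), 353--377.

\bibitem{Com} M. Comerford, \textsl{Non-autonomous Julia sets with measurable invariant sequences of line fields}, Discrete Contin. Dyn. Syst. {\bf 33} (2013), 629--642; arXiv:1105.3225.

\bibitem{CS} M. Comerford, C. Staniszewski, \textsl{On possible limit functions on a Fatou component in non-autonomous iteration}, Ergodic Theory Dynam. Systems {\bf 45} (2025), 719--806.

\bibitem{CW} M. Comerford, T. Woodard, \textsl{Preservation of external rays in non-autonomous iteration}, arXiv:1108.4623.

\bibitem{FS} J. E. Forn\ae ss, N. Sibony, \textsl{Random iterations of rational functions}, Ergodic Theory Dynam. Systems {\bf 11} (1991), 687--708.

\bibitem{MSS} R. Ma\~n\'e, P. Sad, D. Sullivan, \textsl{On the dynamics of rational maps}, Ann. Sci. \'Ecole Norm. Sup. {\bf 16} (1983), 193--217.

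\bibitem{McM} C. T. McMullen, ``Complex Dynamics and Renormalization'', Annals of Mathematics Studies 135, Princeton University Press, 1994.

\bibitem{McU} C. T. McMullen, \textsl{The Mandelbrot set is universal}, in ``The Mandelbrot Set, Theme and Variations'', London Math. Soc. Lecture Note Ser. 274, Cambridge University Press, 2000, 1--17.

\bibitem{Mil} J. Milnor, ``Dynamics in One Complex Variable'', third edition, Annals of Mathematics Studies 160, Princeton University Press, 2006.

\bibitem{Pat} L. Pathirana, \textsl{Cantor Julia sets of positive area in non-autonomous dynamics}, arXiv:2611.21499.

\end{thebibliography}
\end{document}
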